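\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=3cm]{geometry}
\newtheorem{theo}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newcommand{\su}{\mathrm{SU}_2}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\e}{\mathbf{e}}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\cs}{cs}
\DeclareMathOperator{\Tor}{Tor}
\title{Independence of Chern--Simons phases\\ and Gaussian limits of quantum invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Semi-classical formulas express $\su$ quantum invariants as sums of oscillating terms, whose frequencies are Chern--Simons invariants or symplectic areas. We show that under long Dehn fillings or Dehn twists these frequencies become statistically independent, up to finitely many symmetries, provided the underlying curve of representations is not a straight line. The proof uses the theorems of Pila--Wilkie and Ax in place of irrationality statements. Two limit laws follow. As the level varies, the Witten--Reshetikhin--Turaev invariants of large $1/m$ surgeries on the figure-eight knot are distributed like a complex Gaussian variable of explicit variance. In every genus at least two, pairings of TQFT basis vectors after a large twist along a suitable curve follow the Porter--Thomas law.
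\end{abstract}

\section{Introduction}

Write $\e(t)=e^{2i\pi t}$. For a homology sphere $M$ whose flat $\su$ connections are non-degenerate, Witten \cite{Wit} predicted that the quantum invariant at level $r$ satisfies
\begin{equation}\label{witten}
Z_r(M)=\frac12\sum_{\rho\ \mathrm{irreducible}} I_\rho\sqrt{\Tor(M,\rho)}\ \e\big(r\cs(\rho)\big)+O(r^{-1}).
\end{equation}
Here $\cs(\rho)\in\R/\Z$ is the Chern--Simons invariant, $\Tor$ is the Reidemeister torsion and $I_\rho$ is an eighth root of unity. Charles and March\'e \cite{CM} proved this for surgeries on the figure-eight knot. Detcherry \cite{Det} proved a formula of the same shape, in every genus, for pairings of the basis vectors attached to two pants decompositions.

Such a formula does not yet say which values the invariants take. Its right-hand side is almost periodic in $r$, and its distribution is governed by the additive relations between the frequencies modulo $1$. Terms of equal frequency may even cancel. For Seifert manifolds the frequencies are explicit rational numbers. For hyperbolic manifolds they are values of the dilogarithm at algebraic points, and to our knowledge none of them has been proved irrational. The aim of this paper is to determine the distribution nevertheless, for long Dehn fillings and large Dehn twists.

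Our first result is about the frequencies. Let $N$ be any compact oriented $3$-manifold bounded by a torus, and let $N_m$ be its filling along $\mu+m\lambda$. An arc of representations of $\pi_1N$ provides of the order of $m$ flat connections on $N_m$. Suppose that the arc does not restrict to a straight line on the boundary. Then the number of $k$-tuples of these connections such that
$$\pm\cs(\rho_1)\pm\dots\pm\cs(\rho_k)=0\quad\text{in }\R/\Z$$
is $O(m^{\lfloor (k-1)/2\rfloor+\delta})$ for every $\delta>0$, once we discard the tuples whose terms are matched in pairs by symmetries of the arc (Theorem \ref{thm:cs}). There are of the order of $m^k$ tuples in all, so more than a square root is saved. This is what a central limit theorem requires.

The second result is such a theorem for closed hyperbolic manifolds. Let $M_m$ be the $1/m$ surgery on the figure-eight knot. The sequence $(Z_r(M_m))_r$ has a limiting distribution in $\C$. Theorem \ref{thm:eight} shows that, as $m\to\infty$, this distribution tends to the complex Gaussian law of variance
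\begin{equation}\label{sigma}
\sigma^2=\frac1\pi\int_0^{2\pi}\frac{\sin^2t}{\sqrt{17+8\cos t}}\,dt\approx 0.248 .
\end{equation}

The third result concerns surfaces of any genus $g\geq2$. Let $(\varphi_\alpha)$ and $(\psi_\beta)$ be the bases of the TQFT space \cite{BHMV} given by two pants decompositions, and let $t_\gamma$ be a Dehn twist. Let $(\alpha_r,\beta_r)$ follow a ray of colorings as $r$ varies. Theorem \ref{thm:pairing} shows that, for large and sufficiently divisible $m$ and for most rays, the numbers
$$r^{3g-3}\,\big|\langle\varphi_{\alpha_r},\,t_\gamma^m\psi_{\beta_r}\rangle\big|^2$$
are close to being exponentially distributed, with a mean given by classical mechanics. This is the Porter--Thomas law, which is the law of the entries of a large random unitary matrix. The curve $\gamma$ has to satisfy an algebraic condition. For decompositions with no common curve, we prove that such curves $\gamma$ exist exactly when the two decompositions together span $H_1(\Sigma,\Z/2)$. The result applies in particular to matrix coefficients of quantum representations.

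The closest earlier work is that of March\'e \cite{Mar}. He proved that the Chern--Simons invariants of Dehn fillings equidistribute on the circle, and computed the first order fluctuations. This concerns a fixed multiple of $\cs$ as the slope grows. Formula \eqref{witten} calls for the opposite order of limits, in which only exact relations matter. Dunfield and Wong \cite{DW} obtained Gaussian laws for quantum invariants of random Heegaard splittings. There the level is fixed first and the manifold is random, whereas here the manifold is fixed first and only the level varies.

That semi-classical sums with many terms should be Gaussian is Berry's random wave principle \cite{Ber}. Deducing it from the scarcity of additive relations is the strategy of Bourgain \cite{Bou} for eigenfunctions on tori; see \cite{IR} for generic Lagrangian states. The Pila--Wilkie theorem was applied to volumes of Dehn fillings by Jeon and Oh \cite{JO}.

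Our method is the following. A relation between frequencies is an integer point on a definable hypersurface. By \cite{PW,Pil}, such points lie on few semi-algebraic pieces, and each piece yields a functional equation for the action. Abel's elimination method and Ax's theorem \cite{Ax} show that on a piece of large dimension the terms are matched in pairs.

We do not prove Witten's conjecture in any new case, nor the irrationality of any Chern--Simons invariant. The two limit laws use the formulas of \cite{CM} and \cite{Det} as input. Theorem \ref{thm:cs} uses neither.

\section{Overview of the moduli space and of the pairing formula}

\subsection{Twist flows and action-angle coordinates}\label{sec:moduli}

Let $\Sigma$ be a closed oriented surface of genus $g\ge2$ and put $n=3g-3$. Its $\mathrm{SL}_2(\C)$ character variety $X$ is irreducible of dimension $2n$ and defined over $\Q$. The irreducible $\su$ characters form a connected symplectic manifold $(\M,\omega)$, which is Zariski dense in $X$. We call a character \emph{generic} if it lies on no proper subvariety defined over $\overline\Q$. Almost every point of $\M$ is generic, and any two generic characters are conjugate under $\mathrm{Aut}(\C)$.

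A pants decomposition $\cC=(C_i)$ defines functions $x_i\in[0,1]$ by $\tr\rho(C_i)=2\cos\pi x_i$. The map $x=(x_i)$ takes its values in a polytope $P$. Over the interior $\mathring P$ its fibres $L_x$ are free orbits of a torus $T_\cC=\R^n/2\pi\Lambda_\cC$, and $\omega=\sum dx_i\wedge d\theta_i$ in angle coordinates \cite{Gol,JW}. The complement of $x^{-1}(\mathring P)$ has codimension at least $2$ \cite[Lemma 4.2]{Det}. The admissible colorings at level $r$ are the points of $r\mathring P$ in a fixed coset of the dual lattice $\Lambda_\cC^\vee$. For a second decomposition $\cD$ we write $y$, $Q$, $L'_y$, $T_\cD$ and $\theta'$.

The action of $\theta_i$ inserts the matrix $e^{i\theta_i}\Pi_++e^{-i\theta_i}\Pi_-$, or its inverse, at each crossing of a loop with $C_i$. Here $\Pi_\pm$ are the eigenprojectors of $\rho(C_i)$, for the eigenvalues $\lambda_i^{\pm1}$. This gives the following fact, which holds for any multicurve.

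\begin{itemize}
\item[(F)] The trace of a loop at $\theta\cdot\rho$ is a finite sum $\sum_kF_k(\rho)e^{ik\cdot\theta}$. The $F_k$ are polynomials over $\Q$ in traces of $\rho$, in the $\lambda_i^{\pm1}$ and in the $(\lambda_i-\lambda_i^{-1})^{-1}$.
\end{itemize}

For an essential simple closed curve $\gamma$, define $c\in[0,\frac12]$ by $\tr\rho(\gamma)=2\cos2\pi c$. On $\{0<c<\frac12\}$, let $\Phi_s$ be the twist flow of $\gamma$ with angle $2\pi s$, $s\in\R/\Z$. It is the Hamiltonian flow of a non-zero constant multiple of $c$. We orient it so that $t_\gamma$ acts by $\rho\mapsto\Phi_{c(\rho)}\rho$.

\subsection{The semi-classical formula for pairings}

We recall the main result of \cite{Det}, written in action coordinates.

\begin{theo}[{\cite[Proposition 4.1 and Theorem 5.1]{Det}}]\label{thm:det}
Let $\cC$ and $\cD$ have planar dual graphs. There is an open set $W\subset\mathring P\times\mathring Q$ of full measure over which $L_x$ and $L'_y$ are transverse, and such that for $\xi=(\alpha,\beta)/r$ in a compact subset of $W$,
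$$r^{n/2}\,|\langle\varphi_\alpha,\psi_\beta\rangle|=\Big|\sum_{z\in L_x\cap L'_y}a_z(\xi)\,\e\big(r\eta_z(\xi)\big)\Big|+O(r^{-1}).$$
The argument of $a_z$ is locally constant, and
$$|a_z|^2=\frac{K}{|\det\{x_i,y_j\}(z)|},\qquad K=\frac{(2\pi)^n}{\mathrm{Vol}(T_\cC)\mathrm{Vol}(T_\cD)}.$$
The number $\e(\eta_z)$ is the holonomy of the Chern--Simons bundle along a loop going from a fixed intersection point to $z$ in $L_x$, and back in $L'_y$.
\end{theo}

The set $W$ is stated in \cite{Det} to be open and dense. It is semi-algebraic in the traces, so it has full measure. Any choice of the loops is allowed.

Let $\Delta\theta$ and $\Delta\theta'$ be the displacements from the fixed point to $z$ along the two paths. Since the bundle has curvature $\omega/i$, Stokes' formula gives
\begin{equation}\label{grad}
2\pi\,d\eta_z=\pm(\Delta\theta\cdot dx-\Delta\theta'\cdot dy).
\end{equation}
Note also that $K^{-1}\sum_z|a_z|^2$ is the density of the image of the Liouville measure under $(x,y)$.

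\section{Additive relations between actions}\label{sec:relations}

This section contains no topology. A \emph{Nash} function is an analytic function that is algebraic over the field of rational functions. \emph{Definable} means definable in the o-minimal structure $\R_{\mathrm{an}}$; we refer to \cite{vdD} for the basic properties.

\subsection{Curved arcs and their symmetries}

\begin{definition}
A \emph{curved arc} is the graph in $\R^2$ of a real analytic function $c\mapsto s(c)$ on a compact interval, such that $s$ is not affine and the functions $\e(c)$ and $\e(s(c))$ are algebraically dependent over $\C$.
\end{definition}

We fix a finite family $(A_b)$ of curved arcs, given by functions $s_b$. An \emph{overlap} from $b$ to $b'$ is an invertible affine map of $\R^2$ that sends a non-degenerate subarc of $A_b$ into $A_{b'}$. It is a \emph{symmetry} if its linear part is $\pm\mathrm{Id}$.

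For every large integer $m$, the function $u=mc+s_b(c)$ is a coordinate on $A_b$. We denote the points of $A_b$ by $(b,u)$, and we let $\mathcal P_m$ be the set of those with $u\in\Z$. Two points $(b,u)$ and $(b',u')$ are \emph{related} if a symmetry from $b$ to $b'$ sends the first to the second.

Fix a real number $a\ne0$ and primitives $S_b$ of the $s_b$. An \emph{action} is a function of the form
$$\eta(b,u)=\eta_b(u)=a\Big(uc-\frac{mc^2}{2}-S_b(c)\Big)+\kappa_bu+\kappa'_b .$$
The constants $\kappa_b,\kappa'_b$ are arbitrary and may depend on $m$. Equivalently, $d\eta_b/du=ac+\kappa_b$.

Given signs $\varepsilon_1,\dots,\varepsilon_k$, a $k$-tuple of points is \emph{matched} if its indices can be split into pairs, each consisting of two related points with opposite signs.

\begin{theo}\label{thm:count}
Let $k\ge1$, $\delta>0$ and $A>0$. The following bounds are uniform in the action and in $\kappa\in\R$.
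\begin{itemize}
\item[(i)] The number of unmatched tuples $(p_1,\dots,p_k)\in\mathcal P_m^k$ with $\sum\varepsilon_i\eta(p_i)\equiv\kappa\pmod 1$ is $O(m^{\lfloor(k-1)/2\rfloor+\delta})$.
\item[(ii)] The number of $p\in\mathcal P_m$ such that $\eta(p)$ is rational with denominator at most $m^A$ is $O(m^\delta)$.
\end{itemize}
\end{theo}

We will use Ax's theorem \cite{Ax} in the following form. If $f_1,\dots,f_h$, with $h\geq1$, are analytic functions of one variable that are linearly independent over $\Q$ modulo constants, then the field $\C(f_1,\dots,f_h,\e(f_1),\dots,\e(f_h))$ has transcendence degree at least $h+1$.

\begin{lemma}\label{lem:ax}
Let $(c,s)$ and $(c',s')$ be analytic parametrizations, by the same variable, of subarcs of two curved arcs. If $\C(c,s,c',s')$ has transcendence degree at most $2$, then $(c',s')$ is the image of $(c,s)$ under an affine map with linear part in $\mathrm{GL}_2(\Q)$.
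\end{lemma}

\begin{proof}
Let $h$ be the rank over $\Q$ of the four functions modulo constants. Their exponentials generate a field of transcendence degree at most $2$, so $h\le3$. Hence there is a non-trivial relation $ic+js=i'c'+j's'+\mathrm{const}$ with integer coefficients. As neither arc is straight, both sides are non-constant. All four exponentials are then algebraic over $\C(\e(ic+js))$, and Ax's theorem now gives $h\le2$. Each of the two pairs has rank $2$, which proves the claim.
\end{proof}

\begin{lemma}\label{lem:finite}
There are only finitely many overlaps.
\end{lemma}

\begin{proof}
Overlaps form a definable set, so it is enough to show that this set is countable. Their linear parts are rational by Lemma \ref{lem:ax}. Fix a linear part, and a point of $A_b$ with rational abscissa that is interior to the subarc. The slope of $A_{b'}$ at the image of this point is then prescribed. Since $ds_{b'}/dc$ is analytic and non-constant, this leaves finitely many possible images, hence finitely many overlaps.
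\end{proof}

\subsection{Functional equations for the action}

\begin{lemma}\label{lem:ode}
On no interval does $\eta_b$ satisfy an equation $\sum_{l=0}^dp_l\,\eta_b^{(l)}=q$, where $p_l$ and $q$ are Nash functions of $u$ and $p_d\neq0$. In particular $c$ is a transcendental function of $u$.
\end{lemma}

\begin{proof}
Let $\Gamma$ be the smooth projective curve whose function field is generated by $z=\e(c)$ and $w=\e(u)=z^m\e(s)$. There is a point $p\in w^{-1}(\C^*)$ at which $w$ is ramified, or at which $z$ has a zero or a pole. Otherwise $w^{-1}(\C^*)$ would be a connected unramified cover of $\C^*$. It would be isomorphic to $\C^*$, with $z$ and $w$ monomials, and the arc would be straight.

Let $R$ be the connected component of $\{(p',u)\in\Gamma\times\C:\ w(p')=\e(u)\}$ that contains the arc. It covers $w^{-1}(\C^*)$. The set has finitely many components, so $R$ is invariant under $u\mapsto u+N$ for some integer $N\ge1$. Thus $R$ contains infinitely many points $(p,u_0)$.

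If $\eta_b$ satisfied an equation as in the statement, then $c$ could be continued analytically along every path in $\C$ avoiding some finite set $B$. Take $(p,u_0)\in R$ with $u_0\notin B$, and approach it from the arc along a path in $R$ in general position. The resulting branch of $c$ is holomorphic at $u_0$. So near $p$ the function $z$ is a non-vanishing holomorphic function of $w$. Since $z$ and $w$ generate the function field, $w$ is unramified at $p$. This contradicts the choice of $p$.
\end{proof}

The next lemma is Abel's classical elimination method.

\begin{lemma}\label{lem:abel}
Let $u_1,\dots,u_k$ be Nash functions on a connected open subset of $\R^d$, such that $\sum\varepsilon_i\eta_{b_i}(u_i)$ is a Nash function. If $u_1$ is not constant, there is $j\ne1$ such that $u_j$ is not constant and $du_1\wedge du_j=0$.
\end{lemma}

\begin{proof}
Suppose not, and discard the constant $u_j$. We shrink the domain whenever necessary. For each $j\ne1$ there is a Nash vector field $V_j$ with $V_ju_j=0$ and $V_ju_1=1$. Consider relations
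$$\sum_{i,l}p_{i,l}\,\eta_{b_i}^{(l)}(u_i)=q$$
with Nash coefficients, in which some $p_{1,l}$ is non-zero. We are given one.

If an index $j\ne1$ occurs, divide by the coefficient of its highest derivative and apply $V_j$. This lowers the order in the index $j$, or removes that index. It introduces no new index. It raises the order in the index $1$ by one, with a non-zero leading coefficient. We can therefore remove the indices $j\neq1$ one after the other. Restricting the last relation to a line on which $u_1$ is a coordinate and the leading coefficient is non-zero, we contradict Lemma \ref{lem:ode}.
\end{proof}

\begin{lemma}\label{lem:pair}
The following holds for all large $m$. Let $u'$ be a non-constant Nash function of $u$ such that $\varepsilon\eta_b(u)+\varepsilon'\eta_{b'}(u')$ is Nash. Then $\varepsilon'=-\varepsilon$, and the map $(b,u)\mapsto(b',u')$ is the restriction of a symmetry.
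\end{lemma}

\begin{proof}
Let $(c,s)$ and $(c',s')$ be the two points. Differentiating shows that
\begin{equation}\label{pairrel}
\varepsilon c+\varepsilon'c'\,\frac{du'}{du}\quad\text{is a Nash function of }u.
\end{equation}
So $c,s,c',s'$ are algebraic over $\C(u,c)$. By Lemma \ref{lem:ax} the map is the restriction of an overlap $G$.

Write $G$ in the linear coordinates $(u,c)$ of the plane. Since $u'$ is algebraic in $u$ and $c$ is not, it has the form
$$u'=\ell u+\mathrm{const},\qquad c'=\ell''u+\ell'c+\mathrm{const}.$$
For the same reason \eqref{pairrel} gives $\ell\ell'=-\varepsilon\varepsilon'$.

The form $mc+s$ is thus an eigenvector of the transposed linear part of $G$. If that linear part is not scalar, this can happen for at most two values of $m$. By Lemma \ref{lem:finite} it is therefore scalar as soon as $m$ is large. Then $\ell^2=-\varepsilon\varepsilon'$, so $\varepsilon'=-\varepsilon$ and $\ell=\pm1$.
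\end{proof}

\subsection{Counting the relations}

We use the Pila--Wilkie theorem \cite{PW} in the form of \cite[Theorem 3.6]{Pil}. A \emph{block} of dimension $d$ is a connected definable $C^1$ manifold of dimension $d$ that is contained in a semi-algebraic set of dimension $d$.

\begin{theo}[Pila--Wilkie]\label{thm:pw}
Let $(Z_t)$ be a definable family of subsets of $\R^N$ and let $\delta>0$. The rational points of $Z_t$ of height at most $H$ are covered by $O(H^\delta)$ blocks contained in $Z_t$. The bound is uniform in $t$, and the blocks belong to finitely many definable families.
\end{theo}

\begin{proof}[Proof of Theorem \ref{thm:count}]
We may assume that $\kappa,\kappa_b,\kappa'_b\in[0,1]$. Fix the arcs $b_1,\dots,b_k$ and consider the graph
$$Z=\Big\{(u_1,\dots,u_k,v):\ v=\sum\varepsilon_i\eta_{b_i}(u_i)-\kappa\Big\}.$$
It belongs to a definable family whose parameters are $m$, viewed as a real number, and the constants. The relations to be counted are its integer points, which have height $O(m)$. They lie in $O(m^\delta)$ blocks.

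A block of dimension $d$ is a union of boundedly many cells, each of which projects injectively to at most $d$ coordinates. So it contains $O(m^d)$ of these points. It remains to show that a block of dimension $d\ge k/2$ consists of matched tuples.

Being matched is a closed condition, by Lemma \ref{lem:finite}. We may therefore work on a dense open subset of the block, where it has Nash charts. In such a chart, group the non-constant $u_i$ according to the equivalence relation $du_i\wedge du_j=0$. The $du_i$ span the cotangent space, so there are at least $d$ classes. By Lemma \ref{lem:abel} each class has at least two elements. Hence $d=k/2$ and the classes are $d$ pairs.

On a dense open set, one function from each pair gives a system of coordinates, and the other function of the pair is a Nash function of the first. Freezing all coordinates but one, we can apply Lemma \ref{lem:pair} to each pair. This proves (i).

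For (ii), the points in question are rational points of height $O(m^{A+1})$ on the graph of $\eta_b$. By Lemma \ref{lem:ode} every block in this graph is a point, and Theorem \ref{thm:pw} concludes.
\end{proof}

\subsection{Gaussian limits}

The \emph{mean} of a sequence $(f_r)$ is $\lim_{R\to\infty}\frac1R\sum_{r\le R}f_r$. The \emph{law} of $(f_r)$ is the weak limit of the measures $\frac1R\sum_{r\le R}\delta_{f_r}$. A bounded sequence has a law as soon as all monomials in $f_r$ and $\bar f_r$ have a mean. The complex Gaussian law of variance $\sigma^2$ is the rotation invariant Gaussian law on $\C$ with second moment $\sigma^2$.

\begin{proposition}\label{prop:gauss}
Let $m\to\infty$ through integers for which no two distinct points of $\mathcal P_m$ are related. For each $m$, take an action $\eta$ and, for $p\in\mathcal P_m$, numbers $a_p\in\C$ and sequences $\chi_p(r)$ of modulus $1$. Assume that:
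\begin{itemize}
\item[(a)] $a_p=O(m^{-1/2})$ and $\sum|a_p|^2\to\sigma^2$;
\item[(b)] every product $\prod_{i=1}^k\chi_{p_i}^{\varepsilon_i}$ has a mean. Once the signs and the arcs of the $p_i$ are fixed, this mean vanishes unless $\sum\varepsilon_i\eta(p_i)$ lies in one of $O_k(1)$ classes modulo $1$.
\end{itemize}
Then the law of $f_r=\sum_pa_p\chi_p(r)$ converges, with all its moments, to the complex Gaussian law of variance $\sigma^2$.
\end{proposition}

\begin{proof}
Expand the mean of $f^k\bar f^{\,l}$. Each tuple contributes $O(m^{-(k+l)/2})$. By (b) and Theorem \ref{thm:count}, the unmatched tuples contribute $O(m^{-1/2+\delta})$ in total. Matched tuples exist only if $k=l$, and they are those whose second half is a permutation of the first. They contribute $k!\,(\sum|a_p|^2)^k+O(m^{-1})$. The limits are the moments of the complex Gaussian law, which is determined by its moments.
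\end{proof}

\section{Intersections of Lagrangians under a large twist}

In this section $\cC$ and $\cD$ are pants decompositions with no common curve. We show that the points of $L_x\cap t_\gamma^mL'_y$ lie on curved arcs, and we control the symmetries of these arcs.

\subsection{Curves that distinguish intersection points}

Let $\tau:X\to\C^{2n}$ be given by the traces of the curves of $\cC$ and $\cD$. By Thurston's hyperbolization theorem, there is a geometrically finite structure on $\Sigma\times\R$ in which all these curves are parabolic. Its character is isolated in its fibre, by Marden's stability theorem and the rigidity of maximal cusps \cite{Mard,KMS}. Hence $\tau$ is dominant. The fibre through a generic character is then finite and consists of generic characters, at which $\tau$ is a local isomorphism.

\begin{definition}
An essential simple closed curve $\gamma$ is \emph{distinguishing} if the following holds for generic $\rho$. Whenever $\rho'\ne\rho$ and $\tau(\rho')=\tau(\rho)$, no eigenvalue of $\rho'(\gamma)$ is a root of unity times an eigenvalue of $\rho(\gamma)$.
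\end{definition}

\begin{proposition}\label{prop:exist}
If the curves of $\cC\cup\cD$ span $H_1(\Sigma,\Z/2)$, there are infinitely many distinguishing curves. Otherwise there are none.
\end{proposition}

\begin{proof}
If the curves do not span, take for $\rho'$ the product of $\rho$ with a non-trivial sign character that is trivial on them. Assume now that they span.

Let $\rho=\rho_0,\rho_1,\dots,\rho_d$ be the fibre through a generic character. It is defined over a finitely generated field. Choose $N$ divisible by the orders of all roots of unity of degree at most $4$ over that field. An eigenvalue of $\rho_i(\gamma)$ is then a root of unity times an eigenvalue of $\rho(\gamma)$ if and only if
\begin{equation}\label{trN}
\tr\rho_i(\gamma^N)=\tr\rho(\gamma^N).
\end{equation}

Among the finite index subgroups of the mapping class group, choose $\Gamma_0$ so that the Zariski closure $V$ of $\Gamma_0\cdot(\rho_0,\dots,\rho_d)$ in $X^{d+1}$ is minimal. Then $V$ is irreducible. Fix a non-separating curve $\gamma_0$. We will show that for each $i\ge1$, equation \eqref{trN} fails for some $\gamma\in\Gamma_0\gamma_0$. This gives $d$ regular functions that are non-zero on $V$. Their product is non-zero, so one curve serves for all $i$. Since $\tr\rho$ takes infinitely many values on $\Gamma_0\gamma_0$, we can in the same way avoid any finite set of curves.

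So fix $i\geq 1$, put $\rho'=\rho_i$, and suppose that \eqref{trN} holds on $\Gamma_0\gamma_0$.

\emph{Step 1: equation \eqref{trN} holds for every essential simple curve $\delta$.} Choose $\gamma\in\Gamma_0\gamma_0$ crossing $\delta$, and let $\lambda,\lambda'$ be eigenvalues of $\rho(\delta),\rho'(\delta)$. They are not roots of unity. By (F), the two sides of \eqref{trN} for the curve $t_\delta^l\gamma$ are Laurent polynomials in $\lambda'^l$ and $\lambda^l$. Both characters are conjugate under $\mathrm{Aut}(\C)$ to the same $\su$ character, so the two polynomials have the same symmetric set of exponents. They are not constant, as twisting changes hyperbolic lengths. They agree for $l$ in a subgroup $l_0\Z$ with $l_0\neq0$. By independence of characters, the sets $\{\lambda^{l_0k}\}$ and $\{\lambda'^{l_0k}\}$ coincide, where $k$ runs over the exponents. Comparing their extreme elements shows that $\lambda'/\lambda^{\pm1}$ is a root of unity.

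\emph{Step 2: $\tr\rho'(b)=\pm\tr\rho(b)$ for every non-separating simple loop $b$.} Let $a$ be a simple loop crossing $b$ once. Choose eigenvalues $\lambda,\lambda'$ of $\rho(a),\rho'(a)$ with $\lambda^N=\lambda'^N$. The loops $a^{Nl}b$ are simple. Their traces are $Aw+B/w$ for $\rho$ and $A'w+B'/w$ for $\rho'$, with $w=\lambda^{Nl}$. By genericity $AB\ne0,1$.

Write $Aw+B/w=\nu+\nu^{-1}$ with $\nu$ algebraic over $\C(w)$. Step 1 applies for infinitely many values of $w$, so $A'w+B'/w=\zeta\nu+(\zeta\nu)^{-1}$ identically, for some root of unity $\zeta$. If $\zeta\neq\pm1$, then $\nu\in\C(w)$. This makes $(Aw+B/w)^2-4$ a square, which forces $AB=1$. So $\zeta=\pm1$, and we conclude by taking $w=1$.

\emph{Step 3.} Present $\Sigma$ as a $4g$-gon with opposite sides identified. This gives simple generators $a_1,\dots,a_{2g}$ that cross pairwise once. Choose a sign character $\chi$ so that $\chi\rho'$ and $\rho$ have the same traces on the $a_j$. In the identity
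$$\tr(a_ja_k)+\tr(a_ja_k^{-1})=\tr(a_j)\tr(a_k),$$
no term vanishes at $\rho$. So Step 2 shows that the traces also agree on the $a_ja_k$.

The traceless parts of the images of the generators thus have the same Gram matrix, and differ by an element of $\mathrm O_3(\C)$. Hence $\chi\rho'$ equals $\rho$ or $\rho\circ\iota$, where $\iota:a_j\mapsto a_j^{-1}$ is the hyperelliptic involution. In genus $2$, $\iota$ acts trivially on $X$. In higher genus it moves some non-separating curve, so that $\rho\circ\iota$ violates Step 2. Therefore $\chi\rho'=\rho$. As $\tau(\rho')=\tau(\rho)$, the character $\chi$ is trivial on $\cC\cup\cD$. So $\chi=1$ and $\rho'=\rho$, a contradiction.
\end{proof}

\subsection{The arcs of intersection points}

From now on $\gamma$ is distinguishing. Define
$$Y=\{(\rho,s)\in\M\times\R/\Z:\ 0<c(\rho)<\tfrac12,\ x(\Phi_{-s}\rho)\in\mathring P,\ y(\rho)\in\mathring Q\},$$
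and let $\xi:Y\to\mathring P\times\mathring Q$ be the map $(x(\Phi_{-s}\rho),y(\rho))$. We have removed a set of codimension at least $2$, so $Y$ is a connected analytic manifold, and so is its slice $s=0$. For almost every $(x,y)$, the points of $L_x\cap t_\gamma^mL'_y$ correspond to the points of the fibre $\xi^{-1}(x,y)$ at which $mc+s\in\Z$.

Let $\theta$ be the $\cC$-angles of $\Phi_{-s}\rho$ and $\theta'$ the $\cD$-angles of $\rho$. Since $\Phi$ is Hamiltonian, there is a constant $a_0\ne0$ such that on $Y$
\begin{equation}\label{lagr}
\sum dx_i\wedge d\theta_i-\sum dy_j\wedge d\theta'_j=a_0\,dc\wedge ds .
\end{equation}
All these objects are semi-algebraic when expressed through traces, $\e(c)$ and $\e(s)$.

\begin{lemma}\label{lem:curved}
The functions $(\xi,c)$ are local coordinates on an open subset $Y_0\subset Y$ of full measure. In these coordinates, $\partial^2s/\partial c^2$ vanishes on no non-empty open set.
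\end{lemma}

\begin{proof}
Since $\tau$ is dominant, $(\xi,s)$ are local coordinates at some point with $s=0$, hence almost everywhere. It suffices to rule out an identity $c=\ell(\xi)s+f(\xi)$ on an open set.

A straight segment in a torus that lies on an algebraic curve has a rational direction. So $\ell$ takes rational values, and it is constant. Contracting \eqref{lagr} with $\partial/\partial s$ gives
$$\sum\partial_s\theta_i\,dx_i-\sum\partial_s\theta'_j\,dy_j=a_0\,df .$$
Thus $\theta$ and $\theta'$ are affine in $s$ along the fibres. Their slopes are rational multiples of $2\pi$, hence constant, and $f$ is affine.

By analytic continuation, $dc=\ell\,ds+v\cdot d\xi$ on all of $Y$ for a constant vector $v$. On the slice $s=0$, the function $c$ therefore depends only on $(x,y)$. But a map from the torus $L_x$ to $\R^n$ has degree zero. So the fibre of $\tau$ through a generic point of $\M$ contains a second point of $\M$. The two points have the same value of $c$, which is impossible as $\gamma$ is distinguishing.
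\end{proof}

Call a map $G(c,s)=\pm(c,s)+(c_0,s_0)$ of $\R\times\R/\Z$ \emph{persistent} if there is an analytic map $h$, from a non-empty connected open subset of $Y_0$ to $Y_0$, such that $\xi\circ h=\xi$ and $(c,s)\circ h=G(c,s)$.

\begin{lemma}\label{lem:persistent}
There are finitely many persistent maps. If a persistent map has $c_0\in\Q$ and $s_0=0$, then every corresponding $h$ is the identity.
\end{lemma}

\begin{proof}
The Zariski closure of the image of $Y$ under $(2\cos\pi\xi,\e(c),\e(s))$ is an irreducible hypersurface in $\C^{2n}\times(\C^*)^2$. Every persistent map preserves it. The translations and inversions of $(\C^*)^2$ that preserve it form an algebraic group. If this group were infinite it would contain a subtorus, and the fibres of $\xi$ would be straight in $(c,s)$. This contradicts Lemma \ref{lem:curved}. As $c_0$ is bounded, the first claim follows.

Now let $c_0\in\Q$ and $s_0=0$, and write $h(\rho,s)=(\rho',\pm s)$. The map $h$ preserves $\xi$ and $dc\wedge ds$. Subtract \eqref{lagr} from its pull-back by $h$, and contract with a vector tangent to the fibres of $\xi$. This shows that the element of $T_\cD$ which carries $\rho$ to $\rho'$ depends locally only on $\xi$.

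Consider the following fields of functions on a small open subset of $Y$:
\begin{itemize}
\item[-] $E_0$, generated over $\C$ by the traces of $\rho$ and by $\e(c)$;
\item[-] $E=E_0(w)$, where $w=\e(s)$;
\item[-] the subfield $E_1\subset E$ generated by the $2n$ functions $2\cos\pi\xi_i$.
\end{itemize}
Since $h$ is semi-algebraic, the traces of $\rho'$ lie in the algebraic closure $\overline E$. Let $F_k$ be any non-zero Fourier coefficient of a trace, as in (F), for the decomposition $\cD$. The ratio $R_k=F_k(\rho')/F_k(\rho)$ lies in $\overline E$ and depends only on $\xi$. So it lies in $\overline{E_1}$.

Choose a place of $\overline E$ that is the identity on $\overline{E_0}$ and sends $w$ to $1$. It sends the generators of $E_1$ to the coordinates of $\tau(\rho)$, which are algebraically independent. It is therefore finite and injective on $\overline{E_1}$. Each trace of $\rho'$ has the form $\sum R_kF_k(\rho)$, so $\rho'$ specializes to a character $\rho'_0$. One eigenvalue of $\rho'_0(\gamma)$ is $\e(c_0)\e(c)^{\pm1}$.

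By (F) for the curve $\gamma$, the character $\Phi_{\mp s}\rho'$ also specializes to $\rho'_0$. Hence $\tau(\rho'_0)=\tau(\rho)$. As $\gamma$ is distinguishing, $\rho'_0=\rho$. Every $R_k$ thus specializes to $1$, and by injectivity $R_k=1$. This gives $\rho'=\rho$. Since $c$ is not constant, the sign is $+$ and $h$ is the identity.
\end{proof}

\section{Limit laws for quantum invariants}

\subsection{Chern--Simons invariants of Dehn fillings}

Let $N$ be a compact oriented $3$-manifold bounded by a torus, with peripheral basis $(\mu,\lambda)$. Let $N_m$ be the filling along $\mu+m\lambda$. Consider finitely many analytic paths $\rho_c:\pi_1N\to\su$, parametrized by compact intervals, with
$$\rho_c(\lambda)=\mathrm{diag}\big(\e(c),\e(-c)\big),\qquad\rho_c(\mu)=\mathrm{diag}\big(\e(s(c)),\e(-s(c))\big),$$
and assume that none of the functions $s$ is affine. The peripheral eigenvalues lie on an algebraic curve \cite{CCGLS}, so the graphs of these functions are curved arcs. The set $\mathcal P_m$ parametrizes the representations on these paths that extend to $N_m$.

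\begin{theo}\label{thm:cs}
Let $k\geq1$, $\delta>0$ and $A>0$, and fix signs $\varepsilon_i$. The number of unmatched $k$-tuples in $\mathcal P_m$ with $\sum\varepsilon_i\cs(\rho_i)=0$ in $\R/\Z$ is $O(m^{\lfloor(k-1)/2\rfloor+\delta})$. Moreover, only $O(m^\delta)$ points of $\mathcal P_m$ have a rational Chern--Simons invariant with denominator at most $m^A$.
\end{theo}

\begin{proof}
The filling curve has eigenvalue $\e(u)$, and the dual curve $\lambda$ has eigenvalue $\e(c)$. By the formula of Kirk and Klassen \cite[Theorem 4.2]{KK}, the Chern--Simons invariants of two points of $\mathcal P_m$ on the same path differ by $\pm2\int c\,du$ modulo $1$. The sign depends only on orientations. So $\cs$ agrees modulo $1$ with an action for $a=\pm2$, and Theorem \ref{thm:count} applies.
\end{proof}

\subsection{Surgeries on the figure-eight knot}

We normalize $Z_r$ by $Z_r(S^3)=\sqrt{2/r}\,\sin(\pi/r)$.

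\begin{theo}\label{thm:eight}
Let $M_m$ be the $1/m$ surgery on the figure-eight knot. For large $m$ the sequence $(Z_r(M_m))_r$ has a law. As $m\to\infty$, this law converges with all its moments to the complex Gaussian law of variance \eqref{sigma}.
\end{theo}

\begin{proof}
The irreducible $\su$ characters of the knot exterior form a circle \cite{Kla}, on which the $A$-polynomial reads $\cos2\pi c=\cos8\pi s-\cos4\pi s-1$. Solving this equation, we parametrize the circle by $c\in\R/2\Z$, with $s\in[\frac16,\frac13]$ given by
$$\cos2\pi s=\frac{\sqrt2\,\sin\pi c}{\sqrt{5+D(c)}},\qquad D(c)=\sqrt{17+8\cos2\pi c}.$$
We use the single curved arc $0\le c\le2$. For large $m$ the set $\mathcal P_m$ has $2m$ points, none of which has $2c\in\Z$. They are exactly the irreducible representations of $\pi_1M_m$.

On the circle, the torsion of the exterior relative to the longitude is given by $|5-2\tr^2\rho(\mu)|=D(c)$, which does not vanish \cite{Por}. The circle is transverse to the filling condition, and the core of the filling has non-central holonomy. Hence $H^1(M_m,\mathrm{Ad}\,\rho)=0$. The surgery formula for the torsion \cite{Por} gives, in the convention of \eqref{witten},
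$$\Tor(M_m,\rho)=\frac{4\sin^22\pi c}{D(c)\,(m+ds/dc)} .$$

Charles and March\'e \cite{CM} prove Witten's expansion for the $p/q$ surgery on the figure-eight knot when $4\nmid p$ and $H^1$ vanishes at all irreducible representations. So \eqref{witten} holds for $M_m$. It reads $Z_r(M_m)=\sum_pa_p\chi_p(r)+O(r^{-1})$, with $\chi_p(r)=\e(r\cs(p))$ and $|a_p|^2=\frac14\Tor(M_m,p)$.

We check the hypotheses of Proposition \ref{prop:gauss}. Condition (b) holds since $\cs$ is an action modulo $1$. Condition (a) holds since $\sum|a_p|^2$ is a Riemann sum converging to $\int_0^2\sin^2(2\pi c)\,D(c)^{-1}dc=\sigma^2$.

It remains to consider symmetries. A symmetry gives an identity $s(\pm c+c_0)=\pm s(c)+s_0$, which extends to all real $c$. Modulo $2$, the function $s$ reaches its minimum $\frac16$ only at $c=\frac12$, and its maximum $\frac13$ only at $c=\frac32$. With the sign $+$ we get $s_0=0$ and $c_0\in2\Z$, so the symmetry is the identity. With the sign $-$ we get $s_0=\frac12$ and $c_0\in2\Z$. This symmetry sends $u$ to $-u+mc_0+\frac12$, so it relates no two points of $\mathcal P_m$.
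\end{proof}

\subsection{Pairings of TQFT vectors}

Equip $Y$ with the product of the Liouville measure and $ds$. By Lemma \ref{lem:curved}, the image of this measure in $\mathring P\times\mathring Q$ has a density $p(\xi)$. It is the classical density of transitions from $y$ to $x$ under a twist along $\gamma$ of uniformly random angle.

Put $\Lambda=\Lambda_\cC\oplus\Lambda_\cD$ and fix a fundamental parallelepiped of $\Lambda^\vee$. For $\xi\in\mathring P\times\mathring Q$ and large $r$, let $(\alpha_r,\beta_r)$ be the admissible coloring for which $d_r=r\xi-(\alpha_r,\beta_r)$ lies in this parallelepiped.

Let $\mathcal R(v)$ be the law of the modulus of a complex Gaussian variable of variance $v$. The square of this modulus is exponentially distributed with mean $v$. The distance $\mathrm{dist}$ between two laws is the supremum of the differences of the integrals of $1$-Lipschitz functions.

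\begin{theo}\label{thm:pairing}
Let $\cC$ and $\cD$ be pants decompositions with planar dual graphs and no common curve, and let $\gamma$ be a distinguishing curve. For almost every $\xi$ and every $m$, the sequence
$$r^{n/2}\,\big|\langle\varphi_{\alpha_r},t_\gamma^m\psi_{\beta_r}\rangle\big|$$
has a law $\nu_{m,\xi}$. There is an integer $m_0\ge1$ such that, as $m\to\infty$ through multiples of $m_0$,
$$\int_{\mathring P\times\mathring Q}\mathrm{dist}\Big(\nu_{m,\xi},\ \mathcal R\big(Kp(\xi)\big)\Big)\,d\xi\longrightarrow0 .$$
\end{theo}

\begin{proof}
\emph{Step 1: a fixed twist.} Apply Theorem \ref{th%
m:det} to $\cC$ and $t_\gamma^m\cD$. For almost every $\xi$, Taylor's formula shows that our sequence equals
$$\Big|\sum_za_z\chi_z(r)\Big|+O(r^{-1}),\qquad\chi_z(r)=\e\big(r\eta_z(\xi)-\nabla\eta_z(\xi)\cdot d_r\big).$$
Discard a null set of $\xi$, so that $r\xi$ equidistributes modulo $\Lambda^\vee$. The vector $d_r$ is a piecewise continuous function of $r\xi$ modulo $\Lambda^\vee$. Let $\Psi=\sum\varepsilon_i\eta_{z_i}$. By Weyl's theorem the product $\prod\chi_{z_i}^{\varepsilon_i}$ has a mean, so that $\nu_{m,\xi}$ exists. This mean vanishes unless
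\begin{equation}\label{res}
\Psi(\xi)=l+v\cdot\xi\qquad\text{for some }l\in\Z,\ v\in\Lambda .
\end{equation}
There are countably many such equations, and they are analytic in $\xi$. After discarding another null set, each of them that holds at $\xi$ holds identically near $\xi$. In particular $v=\nabla\Psi(\xi)$.

If $\Psi=\eta_z-\eta_{z'}$ satisfies \eqref{res}, then by \eqref{grad} the points $z$ and $z'$ have the same angle coordinates, so $z=z'$. Hence, for any set $I$ of intersection points,
\begin{equation}\label{orth}
\text{the mean of }\Big|\sum_{z\in I}a_z\chi_z\Big|^2\text{ is }\sum_{z\in I}|a_z|^2 .
\end{equation}

\emph{Step 2: curved arcs and amplitudes.} Let $\epsilon>0$. Choose finitely many disjoint compact subsets of $Y_0$ that are boxes in the coordinates $(\xi,c)$, and that cover $Y$ up to measure $\epsilon$. On the box $b$ we have $s=s_b(\xi,c)$, and the measure of $Y$ is $J_b\,d\xi\,dc$. Let $p_\epsilon\le p$ be the density of the image of the measure of the boxes.

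For almost every $\xi$, the boxes meet the fibre over $\xi$ in curved arcs, by Lemma \ref{lem:curved} and semi-algebraicity. For large $m$ the intersection points lying in the boxes form the set $\mathcal P_m$ of these arcs. On the hypersurface $mc+s\in\Z$, the Liouville measure is the quotient of the measure of $Y$ by $|d(mc+s)|$. Therefore
$$|a_z|^2=\frac{KJ_b}{m+\partial s_b/\partial c},\qquad\sum_{z\in\mathcal P_m}|a_z|^2\longrightarrow Kp_\epsilon(\xi),$$
and the convergence is bounded in $\xi$. The integral over $\xi$ of the sum of \emph{all} the $|a_z|^2$ is $K\,\mathrm{Vol}(\M)$. It follows that
\begin{equation}\label{tail}
\limsup_{m\to\infty}\int\sum_{z\notin\mathcal P_m}|a_z|^2\,d\xi\le K\epsilon .
\end{equation}

\emph{Step 3: the phases form an action.} On each arc choose a point $z_b\in\mathcal P_m$. To define $\eta_z$ for the other points of the arc, join $z_b$ to $z$ by the path $\Phi_{-s}\rho$ in $L_x$ and by the path $\Phi_{mc}\rho$ in $t_\gamma^mL'_y$, where $(\rho,s)$ runs along the arc.

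Consider the strip swept out by the points $\Phi_t\rho$, $-s\le t\le mc$. Its boundary consists of these two paths and of two closed orbits of $\Phi$, each traversed $u$ times for the corresponding integer value of $u=mc+s$. Its area is $2\pi a\int u\,dc$, for a non-zero constant $a$ that depends only on the normalization of $\omega$. By Stokes' formula, the holonomy of a simple closed orbit along the arc is $\e(ac+\kappa_b)$ with $\kappa_b$ constant. A second use of Stokes' formula gives
$$\eta_z-\eta_{z_b}\equiv\pm\Big(\big[u\,(ac+\kappa_b)\big]_{z_b}^{z}-a\int u\,dc\Big)=\pm\int(ac+\kappa_b)\,du\pmod1 .$$
So the phases agree modulo $1$ with an action.

The angular displacements along the two paths are those of $\theta$ and $\theta'$ along the arc, which are bounded independently of $m$. By \eqref{grad}, so is $\nabla\eta_z-\nabla\eta_{z_b}$. Once the arcs and the signs are fixed, the vector $v=\nabla\Psi$ in \eqref{res} therefore takes boundedly many values. This is condition (b) of Proposition \ref{prop:gauss}.

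\emph{Step 4: symmetries.} By Lemma \ref{lem:persistent}, there is an integer $m_0$ such that $m_0c_0\in\Z$ for every persistent map with $c_0\in\Q$. It does not depend on the boxes.

A symmetry $\pm(c,s)+(c_0,s_0)$ of the arcs over $\xi$ can relate two points of $\mathcal P_m$ only if $mc_0+s_0\in\Z$. If $(c_0,s_0)\notin\Q^2$, this happens for at most one $m$. A symmetry with $(c_0,s_0)\in\Q^2$ is one of countably many identities $s_{b'}(\xi,\pm c+c_0)=\pm s_b(\xi,c)+s_0$. For $\xi$ outside a null set, such an identity holds in a neighbourhood of $\xi$ if it holds at $\xi$, so the symmetry is persistent. If moreover $m_0\mid m$ and $mc_0+s_0\in\Z$, then $s_0\in\Z$. By Lemma \ref{lem:persistent} the symmetry then relates each point only to itself.

There are finitely many symmetries over each $\xi$, by Lemma \ref{lem:finite}. So for almost every $\xi$ and all large multiples $m$ of $m_0$, no two distinct points of $\mathcal P_m$ are related.

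\emph{Step 5: conclusion.} By Proposition \ref{prop:gauss}, for almost every $\xi$ the law of $|\sum_{z\in\mathcal P_m}a_z\chi_z|$ converges to $\mathcal R(Kp_\epsilon(\xi))$, with bounded second moments. The distance between the two laws tends to $0$, and so does its integral over $\xi$, by dominated convergence.

By \eqref{orth}, restoring the points outside $\mathcal P_m$ moves the law by at most $(\sum_{z\notin\mathcal P_m}|a_z|^2)^{1/2}$. The distance from $\mathcal R(Kp_\epsilon)$ to $\mathcal R(Kp)$ is at most $(K(p-p_\epsilon))^{1/2}$. By \eqref{tail} and the Cauchy--Schwarz inequality, the upper limit of the integral in the statement is $O(\sqrt\epsilon)$. As $\epsilon$ is arbitrary, the theorem follows.
\end{proof}

Taking $\cD=f(\cC)$ for a mapping class $f$, the theorem describes the matrix coefficients of $t_\gamma^mf$ in the basis $(\varphi_\alpha)$.

\subsection{The role of the hypotheses}

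The curvature of the arcs cannot be dropped. For a torus knot the arcs are straight, and the Chern--Simons invariants of the $1/m$ surgery have a common denominator of size $O(m)$. By the pigeonhole principle there are then at least of the order of $m^3$ relations $\cs(\rho_1)+\cs(\rho_2)=\cs(\rho_3)+\cs(\rho_4)$, against $O(m^2)$ on a curved arc.

The figure-eight knot enters Theorem \ref{thm:eight} in three ways. Formula \eqref{witten} is known for its surgeries, the amplitudes are $O(m^{-1/2})$, and no symmetry relates two flat connections. The same proof gives a Gaussian limit for any family of fillings along curved arcs with these three properties. The second property can fail when $c$ has a critical point along the character variety. In Theorem \ref{thm:pairing} such points are absorbed by the integration over $\xi$.

Finally, both limit laws let the level tend to infinity before the twist does. We have no result when $m$ grows with $r$.

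\end{document}
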